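\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{Assortment Optimization under the Mallows Model:\\
A Short Proof of Polynomial-Time Approximability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the Mallows model, a customer ranks her alternatives by a noisy copy of a modal ranking. Segev (2026) recently showed that assortment optimization under this model admits a polynomial-time approximation scheme, running in $O(n^{\tilde O(1/\eps^2)})$ time for all prices, concentration parameters, and modal rankings. His proof represents Mallows choices by independent utilities, discretizes these utilities, and then calls the general approximation scheme of Bowers et al.\ (FOCS 2025).

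\medskip\noindent We give a short, self-contained proof of this theorem, with an improved running time of $O(n^{\lceil 3/\eps\rceil+1})$. The algorithm guesses the $O(1/\eps)$ products of an optimal assortment that come first in the modal ranking, and completes them with the most expensive products that come later. The analysis views the customer's choice as a race between exponential clocks, in which the later products have nearly constant rates. It needs no utility representation, no discretization, and no external approximation algorithm.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The model of \citet{mallows1957} is one of the standard ways to describe a population that agrees on a ranking up to noise. It has only two parameters, a central ranking and a noise level, and it is widely used in the statistics of rank data \citep{fligner1986,marden1995} and in preference learning \citep{lu2014}.

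\paragraph{Discrete choice and assortment optimization.}
A distribution over rankings is also a model of demand, in which each customer takes her favorite among the alternatives on offer. The seller must then decide what to offer, knowing that an additional product may attract new purchases but may also divert them from more expensive products. For Mallows rankings, this problem was first studied by \citet{desir2016,desir2021}.

\paragraph{Outline.}
Section~\ref{sec:model} defines the problem, Section~\ref{sec:prior} surveys what is known about it, and Section~\ref{sec:results} states our result and explains the idea behind it.

\subsection{The Mallows model and assortment optimization}\label{sec:model}

\paragraph{Rankings and the Mallows distribution.}
We follow the notation of \citet{segev2026}. The products are $\UU=[n]$, the no-purchase option is $0$, and $S^+=S\cup\{0\}$ for every $S\subseteq\UU$. With $N=n+1$, a ranking is a bijection $\sigma:\UU^+\to[N]$, where position $1$ is the best. We are given a modal ranking $\omega$ and a concentration parameter $\theta\ge0$, and we write $q=e^{-\theta}\in(0,1]$. The Mallows distribution gives $\sigma$ a probability proportional to $q^{d(\sigma,\omega)}$, where $d(\sigma,\omega)$ is the number of inversions, that is, of pairs on whose order $\sigma$ and $\omega$ disagree.

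\paragraph{The assortment optimization problem.}
Product $i$ has a price $r_i\ge0$, and $r_0=0$. When the assortment $S\subseteq\UU$ is offered, the customer draws a Mallows ranking and picks its best alternative in $S^+$. We call the members of $S^+$ \emph{offered}, and let $R(S)$ be the expected price of the alternative picked. The goal is to maximize $R(S)$ over all $S\subseteq\UU$. Running times count arithmetic operations and comparisons.

\subsection{Known results and open questions}\label{sec:prior}

\paragraph{Early approximation schemes.}
\citet{desir2016,desir2021} showed how to evaluate $R(S)$ in polynomial time. The latter paper also gave three approximation schemes. The first enumerates assortments of $O(1/\eps)$ products, and requires the no-purchase option to be last in $\omega$. The other two allow any $\omega$, but their running times depend on $\theta$ or on the ratio between the extreme prices. \citet{rieger2024} removed these restrictions at the cost of a quasi-polynomial running time, $O(n^{O_\eps(\log n)})$.

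\paragraph{The unrestricted PTAS.}
The first polynomial-time approximation scheme (PTAS) for the general problem is due to \citet{segev2026}, and runs in $O(n^{\tilde O(1/\eps^2)})$ time. To our knowledge, his is the only proof of this result so far. It has three stages. First, a $q$-series identity shows that certain independent utilities reproduce all Mallows choice probabilities. Second, these utilities are grouped and truncated to supports of polynomial size. Third, the resulting instance is passed to the PTAS of \citet{bowers2025} for arbitrary independent utilities. That algorithm is substantial in its own right: it guesses quantiles of the winning utility, solves a multidimensional knapsack-type dynamic program, and relies on a separate utility-alignment analysis.

\paragraph{Main question.}
This route says little about what a good assortment looks like. Do near-optimal assortments have a simple form, and can this be seen directly from the Mallows distribution?

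\subsection{Main result and technical highlights}\label{sec:results}

We answer both parts positively, and thereby reprove Theorem~1.1 of \citet{segev2026} with a smaller exponent.

\begin{theorem}\label{thm:main}
For arbitrary prices, concentration parameter, and modal ranking, and for every $\eps\in(0,1)$, an assortment whose expected revenue is at least $1-\eps$ times the optimum can be computed deterministically in $O(n^{\lceil3/\eps\rceil+1})$ time.
\end{theorem}

\paragraph{Technical overview.}
Split an assortment into its first $k$ products in the modal ranking, the head, and the remaining products, the tail. We generate the customer's choice by a race, with time scaled so that the last product of the head runs at rate $1$. Every head product then has rate at least $1$, so the race lasts $O(1/k)$ time on average. Meanwhile, the tail rates grow by an expected factor of at most $e^t$ in time $t$, whatever the value of $\theta$. The tail therefore behaves almost like a set of products with fixed weights, as in the multinomial logit model, and among such sets it is best to take the most expensive products. Section~\ref{sec:overview} derives Theorem~\ref{thm:main} from a lemma that makes this precise, and Section~\ref{sec:race} proves the lemma.

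\paragraph{Origins of the ingredients.}
Partial enumeration followed by a greedy completion goes back to \citet{sahni1975}. For the Mallows model, the closest precedents are the schemes of \citet{desir2021}, which use both small-set enumeration and price thresholds. The optimality of price-ordered assortments under the logit model is due to \citet{talluri2004}, and the description of logit choice by exponential clocks is classical \citep{yellott1977}. The top-down sampler that we use is also standard \citep{mallows1957,fligner1986}. What we add is the time scale set by the $k$-th offered product, and the revenue comparison that follows from it.

\section{Approximation Scheme: Technical Overview}\label{sec:overview}

Throughout, let $k=\lceil3/\eps\rceil-2$, so that $k\ge2$ and $\frac{k-1}{k+2}\ge1-\eps$.

\subsection{Milestone I: Summarizing the tail by two numbers}

\paragraph{Heads, pivots, and weights.}
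Let $S$ be an assortment with at least $k$ products. Its \emph{head} $H$ consists of the $k$ products of $S$ that come first in $\omega$, and its \emph{pivot} $p$ is the last of these. The pivot splits the alternatives into a front and a back,
\[
\FF~~=~~\{j\in\UU^+:\omega(j)\le\omega(p)\}
\qquad\text{and}\qquad
\BB~~=~~\UU^+\setminus\FF .
\]
The no-purchase option may lie on either side. Give each $j\in\BB$ the weight $w_j=q^{\omega(j)-\omega(p)}\le1$, and define
\[
W(S)~~=~~\sum_{j\in S^+\cap\BB}w_j
\qquad\text{and}\qquad
V(S)~~=~~\sum_{j\in S^+\cap\BB}r_jw_j .
\]
The next lemma, proved in Section~\ref{sec:race}, says that these two numbers are nearly all that matters once the head is fixed.

\begin{lemma}\label{lem:compare}
Suppose that $S$ and $S'$ have the same head, $V(S')\ge V(S)$, and $W(S')\le W(S)+1$. Then $R(S')\ge\frac{k-1}{k+2}\cdot R(S)$.
\end{lemma}

\subsection{Milestone II: Choosing the tail by price}

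Given a set $H$ of $k$ products, list the products in its back $\BB$ by non-increasing price, breaking ties by index. A \emph{greedy completion} of $H$ is the union of $H$ with a prefix of this list, possibly the empty one. Every greedy completion has head $H$.

\begin{lemma}\label{lem:greedy}
For every assortment $S$ with head $H$, some greedy completion $S'$ of $H$ satisfies $V(S')\ge V(S)$ and $W(S')\le W(S)+1$.
\end{lemma}

\begin{proof}
If $S=H$, take $S'=H$. Otherwise, let $S'$ be the smallest greedy completion with $W(S')\ge W(S)$. Since every weight is at most $1$, we have $W(S')\le W(S)+1$. Let $c$ be the lowest price in $S'\setminus H$. Prices are at least $c$ in $S'\setminus S$ and at most $c$ in $S\setminus S'$, so $V(S')-V(S)\ge c\cdot(W(S')-W(S))\ge0$.
\end{proof}

\subsection{Final algorithm and approximation guarantee}

\paragraph{The algorithm.}
The candidates are all assortments with fewer than $k$ products, and all greedy completions of all sets of $k$ products. We evaluate $R$ on each candidate and return the best one. The evaluation is routine; Appendix~\ref{app:evaluate} includes it for completeness.

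\begin{claim}\label{clm:evaluate}
For every assortment $S$, the revenue $R(S)$ can be computed in $O(n^2)$ time.
\end{claim}

\paragraph{Proof of Theorem~\ref{thm:main}.}
There are $O(n^{k+1})$ candidates, so the running time is $O(n^{k+3})=O(n^{\lceil3/\eps\rceil+1})$. Let $S^*$ be an optimal assortment. If $|S^*|<k$, then $S^*$ is itself a candidate. Otherwise, Lemmas~\ref{lem:greedy} and~\ref{lem:compare} give a candidate $S'$ with $R(S')\ge\frac{k-1}{k+2}\cdot R(S^*)\ge(1-\eps)\cdot R(S^*)$. \qed

\section{Revenue Bounds via an Exponential Race}\label{sec:race}

This section proves Lemma~\ref{lem:compare}. Fix an assortment $S$ with head $H$ and pivot $p$. We write $R(S)$ as an integral in Section~\ref{subsec:race}, examine the front and the back in Section~\ref{subsec:sides}, and bound the integral in Section~\ref{subsec:bounds}.

\subsection{Mallows choice as a race}\label{subsec:race}

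\paragraph{Top-down sampling.}
For $j\in L\subseteq\UU^+$, let $\rk_L(j)$ be the position of $j$ when $L$ is sorted by $\omega$. In a ranking of $L$, placing $j$ first creates $\rk_L(j)-1$ inversions, however the rest is ordered. Hence, a Mallows ranking of $L$ starts with $j$ with probability proportional to $q^{\rk_L(j)}$, and continues with a Mallows ranking of $L\setminus\{j\}$. The customer's choice can thus be generated by starting from $L=\UU^+$, and repeatedly drawing and deleting alternatives by this rule until an offered one is drawn.

\paragraph{Continuous time.}
Let $L(t)$ be the set of alternatives remaining at time $t$, with $L(0)=\UU^+$, and let each $j\in L(t)$ fire at rate
\[
\lambda_j(t)~~=~~q^{\rk_{L(t)}(j)-\rk_{L(t)}(p)} .
\]
An unoffered alternative is deleted when it fires. An offered one stays, and its firing changes nothing; in particular, $p$ is always present. The rates are proportional to the top-down probabilities, so the first offered alternative to fire is distributed as the customer's choice. Conditional on the whole path $L(\cdot)$, the offered alternatives fire as independent Poisson processes with intensities $\lambda_i(\cdot)$. Therefore,
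\begin{equation}\label{eq:race}
R(S)~~=~~\EE\left[\int_0^\infty\Big(\sum_{i\in S^+}r_i\lambda_i(t)\Big)\cdot
\exp\Big(-\int_0^t\sum_{i\in S^+}\lambda_i(u)\dd u\Big)\dd t\right].
\end{equation}

\subsection{The two sides of the pivot}\label{subsec:sides}

The rate of $j$ depends only on how many alternatives remain between $j$ and $p$ in the modal ranking. Consequently, $L(\cdot)\cap\FF$ and $L(\cdot)\cap\BB$ are \emph{independent} Markov chains. The law of the first depends on $S$ only through $H$, since $S^+\cap\FF=H^+\cap\FF$.

\paragraph{The front slows down.}
For $i\in S^+\cap\FF$, the exponent in $\lambda_i(t)$ is at most $0$, and deletions can only raise it. So $\lambda_i(t)$ is non-increasing and at least $1$. There are at least $k$ such alternatives, and hence, for every $v\ge0$, the random function
\[
f_v(t)~~=~~\Big(v+\sum_{i\in S^+\cap\FF}r_i\lambda_i(t)\Big)\cdot
\exp\Big(kt-\int_0^t\sum_{i\in S^+\cap\FF}\lambda_i(u)\dd u\Big)
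\]
is a product of two nonnegative factors that are non-increasing in $t$. Its mean $g_v(t)=\EE[f_v(t)]$ is thus non-increasing in $t$ and non-decreasing in $v$, and it depends on $S$ only through $H$.

\paragraph{The back speeds up, but slowly.}
Let $D(t)$ be the number of deletions from $\BB$ up to time $t$, and let $M(t)=q^{-D(t)}$. This process is non-decreasing, starts at $1$, and is independent of $f_v$. For $j\in S^+\cap\BB$, the exponent in $\lambda_j(t)$ starts at $\omega(j)-\omega(p)$ and drops by one with each deletion between $p$ and $j$. Hence,
\begin{equation}\label{eq:back}
w_j~~\le~~\lambda_j(t)~~\le~~w_j\cdot M(t).
\end{equation}
The alternatives remaining in $\BB$ have distinct positive exponents, so their total rate is at most $q+q^2+\dots+q^N$. Each deletion among them multiplies $M$ by $1/q$. It follows that
\[
\frac{\mathrm{d}}{\mathrm{d}t}\,\EE[M(t)]
~~\le~~\Big(\frac1q-1\Big)(q+\dots+q^N)\cdot\EE[M(t)]
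~~=~~(1-q^N)\cdot\EE[M(t)]
~~\le~~\EE[M(t)].
\]
Integrating this inequality, and then applying Jensen's inequality, we get
\begin{equation}\label{eq:drift}
\EE[M(t)]~~\le~~e^t
\qquad\text{and}\qquad
\EE[1/M(t)]~~\ge~~e^{-t}.
\end{equation}

\subsection{Comparing revenues: Proof of Lemma~\ref{lem:compare}}\label{subsec:bounds}

Let $v=V(S)$ and $x=k+W(S)$. By~\eqref{eq:back} and $M\ge1$, the integrand in~\eqref{eq:race} lies between
\[
f_v(t)\cdot\exp\Big(-x\int_0^tM(u)\dd u\Big)
\qquad\text{and}\qquad
f_v(t)\cdot M(t)\cdot e^{-xt}.
\]

\paragraph{Step 1: Upper bound.}
Taking expectations in the second expression, and using independence and~\eqref{eq:drift}, we have
\begin{equation}\label{eq:upper}
R(S)~~\le~~\int_0^\infty g_v(t)\cdot e^{-(x-1)t}\dd t .
\end{equation}

\paragraph{Step 2: Lower bound.}
In the first expression, fix the path $L(\cdot)$ and substitute $s=\int_0^tM(u)\dd u$. This is a piecewise linear bijection of $[0,\infty)$, with $s\ge t$ and $\mathrm{d}s=M(t)\dd t$. Since $f_v/M$ is non-increasing, $f_v(t)\dd t=\frac{f_v(t)}{M(t)}\dd s\ge\frac{f_v(s)}{M(s)}\dd s$. Using independence and~\eqref{eq:drift} once more,
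\begin{equation}\label{eq:lower}
R(S)~~\ge~~\int_0^\infty\EE\left[\frac{f_v(s)}{M(s)}\right]\cdot e^{-xs}\dd s
~~\ge~~\int_0^\infty g_v(s)\cdot e^{-(x+1)s}\dd s .
\end{equation}

\paragraph{Step 3: Comparison.}
Let $S'$ be as in the lemma, and set $\gamma=\frac{x-1}{x+2}$. As $x\ge k$, we have $\frac{k-1}{k+2}\le\gamma<1$. Then
\begin{align}
R(S')~~&\ge~~\int_0^\infty g_v(s)\cdot e^{-(x+2)s}\dd s\label{eq:final1}\\
&=~~\gamma\cdot\int_0^\infty g_v(\gamma t)\cdot e^{-(x-1)t}\dd t\label{eq:final2}\\
&\ge~~\gamma\cdot R(S).\label{eq:final3}
\end{align}
Inequality~\eqref{eq:final1} is~\eqref{eq:lower} applied to $S'$, which has the same functions $g$ as $S$ and satisfies $V(S')\ge v$ and $k+W(S')\le x+1$. Equality~\eqref{eq:final2} substitutes $s=\gamma t$. Inequality~\eqref{eq:final3} follows from $g_v(\gamma t)\ge g_v(t)$ and~\eqref{eq:upper}. This proves the lemma. \qed

\section{Concluding Remarks}

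\paragraph{Candidates that ignore the noise level.}
The weights $w_j$ appear only in the analysis, and the list of candidates is determined by $\eps$, the modal ranking, and the order of the prices. A single list therefore contains a $(1-\eps)$-approximate assortment for every value of $\theta$.

\paragraph{Further directions.}
Our argument bypasses the independent-utility representation of \citet{segev2026} and does not reprove it; that representation remains of separate interest. Since Lemma~\ref{lem:compare} involves only two linear functions of the tail, it may be useful under side constraints, or for the mixtures of a fixed number of Mallows segments that he asks about. We also do not know whether the enumeration of heads can be avoided, giving a fully polynomial scheme or an exact algorithm.

\phantomsection
\appendix
\section{Additional Proofs}

\subsection{Proof of Claim~\ref{clm:evaluate}}\label{app:evaluate}

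The following dynamic program is in the spirit of \citet{desir2016,desir2021}, and is based on the repeated insertion method of \citet{doignon2004}. Insert the alternatives into a list in modal order, placing the $m$-th one, independently of the past, at position $j\in[m]$ with probability $a_m(j)=q^{m-j}/(1+q+\dots+q^{m-1})$. This step creates $m-j$ inversions, and each ranking arises from exactly one sequence of positions, so the final list is a Mallows ranking.

Let the \emph{leader} be the best-placed offered alternative inserted so far. Until one exists, the leader is a dummy of price $0$ that sits just past the end of the list. Let $P_m(s)$ be the probability that the leader is at position $s\in[m+1]$ after step $m$. Let $Q_m(s)$ be the expectation of its price times the indicator of this event. Thus $P_0(1)=1$, $Q_0(1)=0$, and $R(S)=\sum_sQ_N(s)$. Terms with out-of-range indices are zero.

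A new alternative lands ahead of a leader at position $s$ with probability $\alpha_m(s)=\sum_{j\le s}a_m(j)$, and behind it with probability $\beta_m(s)=\sum_{j>s}a_m(j)$. If the $m$-th alternative is unoffered, then landing ahead pushes the leader back by one position, so
\[
P_m(s)~~=~~\beta_m(s)P_{m-1}(s)+\alpha_m(s-1)P_{m-1}(s-1),
\]
and $Q$ obeys the same recursion. If it is offered and has price $r$, then it becomes the leader at position $s$ with probability $c_m(s)=a_m(s)\sum_{s'\ge s}P_{m-1}(s')$, so
\[
P_m(s)~~=~~\beta_m(s)P_{m-1}(s)+c_m(s)
\qquad\text{and}\qquad
Q_m(s)~~=~~\beta_m(s)Q_{m-1}(s)+r\cdot c_m(s).
\]
With running sums, each of the $N$ steps takes $O(N)$ operations. \qed

\end{document}
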